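\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf{A}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Tg}{\mathsf{T}_g}
\newcommand{\Sg}{\mathsf{H}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Bs}{Bs}

\begin{document}
\title[Totally geodesic submanifolds of the Siegel metric]{On the totally geodesic submanifolds of the Siegel metric on the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10; 14H15; 14H40; 32G20}

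\begin{abstract}
Frediani and Pirola proved that a germ of a complex totally geodesic submanifold of $\A_g$ contained in the Torelli locus has dimension at most $2g$. We consider germs that are only assumed to be totally geodesic in the Torelli locus itself, and that need not be complex. We show that a proper one has real dimension at most $4g-4$, and that this is optimal. For $g\geq 7$ we classify those whose dimension is more than half that of $\M_g$: they are the loci of ramified double covers. We also find the optimal bound in the hyperelliptic locus.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M_g$ be the moduli space of smooth complex curves of genus $g$, let $j:\M_g\to\A_g$ be the Torelli map and let $\Tg$ be the closure of its image. On the non-hyperelliptic locus $\M_g^0$ the map $j$ is an orbifold immersion (\cite{os}). So the symmetric metric of the Siegel space $\Sg_g$ induces a K\"ahler metric on $\M_g^0$, called the Siegel metric (see \cite{cf}). This paper determines its totally geodesic submanifolds of large dimension. All germs are taken in orbifold charts.

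Most earlier work concerns complex submanifolds $Y$, generically contained in $\Tg$, that are totally geodesic in $\A_g$. The bound $\dim Y\leq \frac52(g-1)$ was obtained in \cite{cfg}, and $\dim Y\leq (7g-2)/3$ was obtained for subvarieties in \cite{gpt}. Frediani and Pirola \cite{fp} proved that $\dim Y\leq 2g-1$ for $g$ even and $\dim Y\leq 2g$ for $g$ odd. They deduced this from the estimate $\dim Y\leq\frac32(g-1)+k$, where $k$ is the gonality of a suitable curve of $Y$. The motivation is the Coleman--Oort conjecture on special subvarieties (\cite{mo}), a proof of which for $g\geq1000$ appears in a recent preprint of Chen \cite{chen}.

The arguments of \cite{cfg} and \cite{fp} use the vanishing of the second fundamental form of $j$ on the tangent spaces of $Y$. Here we drop this condition. We say that a real submanifold $Y\subset\M_g^0$ is \emph{intrinsically totally geodesic} if it is totally geodesic for the Siegel metric of $\M_g^0$. Submanifolds that are totally geodesic in $\A_g$ have this property, and there are further examples in every genus. For instance, let $\sigma$ be an involution of a curve, with quotient of genus $\gamma$. Its fixed locus $\Fix(\sigma)$ in the base of the Kuranishi family is intrinsically totally geodesic, because $\sigma$ acts by an isometry. It has complex dimension $2g-1-\gamma$.

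Our first result strengthens the bound of \cite{fp} under this weaker hypothesis.

\begin{theorem}\label{A}
Let $g\geq4$ and let $Y$ be a germ of an intrinsically totally geodesic real submanifold of $\M_g^0$ of positive codimension. Then
$$\dim_\bR Y\leq 4g-4.$$
In particular $\dim_\bC Y\leq 2g-2$ if $Y$ is complex. The bielliptic locus attains the bound.
\end{theorem}

The main result is a classification.

\begin{theorem}\label{B}
Let $g\geq7$ and let $Y$ be a germ of a real submanifold of $\M_g^0$ with $3g-3<\dim_\bR Y<6g-6$. Then $Y$ is intrinsically totally geodesic if and only if $Y=\Fix(\sigma)$ for a holomorphic involution $\sigma$ with quotient of genus $1\leq\gamma\leq g/2$.
\end{theorem}

The lower limit $3g-3$ is sharp, since the fixed loci of antiholomorphic involutions have exactly this dimension. For $g\geq 7$ it follows that only the bielliptic locus attains the bound of Theorem \ref{A}. In the setting of \cite{fp}, the gonality disappears from the estimate.

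\begin{corollary}\label{C}
Let $g\geq7$ and let $Y$ be a germ of a totally geodesic real submanifold of $\A_g$ generically contained in $\Tg$. Then $\dim_\bR Y\leq3g-3$. In particular $\dim_\bC Y\leq\frac32(g-1)$ if $Y$ is complex.
\end{corollary}

For complex totally geodesic germs of $\A_g$ in the hyperelliptic locus $\mathsf{HE}_g$, the bound in \cite{fp} is $g+1$. We obtain the following.

\begin{theorem}\label{D}
Let $g\geq3$ and let $Y\subset\mathsf{HE}_g$ be a germ of a real submanifold of positive codimension which is totally geodesic for the Siegel metric of $\mathsf{HE}_g$. Then $\dim_\bR Y\leq2g$, and the bound is attained by a complex submanifold.
\end{theorem}

The proofs start from a characterisation valid in all dimensions: a complex $Y$ is intrinsically totally geodesic exactly when it is an orthogonal intersection of the Torelli locus with a totally geodesic submanifold of $\Sg_g$ (Theorem \ref{orth}). This combines Calabi's polarisation argument \cite{calabi} with the Ax--Schanuel theorem of \cite{mpt}. A related link between total geodesy and monodromy, for the Weil--Petersson metric on Calabi--Yau moduli, is studied in \cite{wp}. Theorem \ref{A} then follows from Satake's classification and a dimension count. The bound $2g-2$ was proved in \cite{cgt} for loci of Jacobians with extra endomorphisms. For Theorem \ref{B} we study deformations that preserve the periods of a holomorphic form, using the linear version of Kneser's addition theorem (\cite{hlx}, \cite{mz}).

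We do not classify the submanifolds of real dimension at most $3g-3$. In particular we do not decide whether $\Tg$ generically contains totally geodesic curves of $\A_g$.

\section{Orthogonal intersections}

Dimensions are complex unless otherwise indicated. Let $H$ be the first real cohomology group of a fixed surface of genus $g$. A point of $\Sg_g$ is a complex structure $J\in\mathfrak{sp}(H)$ polarised by the cup product. It is determined by $E=H^{1,0}$, so $\Sg_g$ is open in the Lagrangian Grassmannian $\mathsf L$ of $H_\bC$, and its tangent space is $S^2E^\vee$.

For $w\in\Sg_g$, writing Lagrangians as graphs of maps $E_w\to\overline{E}_w$ gives an algebraic chart $z_w$ of $\mathsf L$ with values in $T_w\Sg_g$. In an orthonormal basis, $\Sg_g$ becomes the convex set of symmetric matrices $z$ with $1-z\bar z>0$. The symmetry at $w$ is $z\mapsto-z$, and the metric is
\begin{equation}\label{metric}
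\operatorname{tr}\big((1-z\bar z)^{-1}dz\,(1-\bar zz)^{-1}d\bar z\big).
\end{equation}
By a \emph{subdomain} we mean a connected complete complex totally geodesic submanifold $Z\subset\Sg_g$. If $w\in Z$, then $Z=\Sg_g\cap z_w^{-1}(T_wZ)$ (see \cite[Ch.~II]{satbook}).

We use the following form of the Ax--Schanuel theorem.

\begin{theorem}[Mok, Pila, Tsimerman {\cite[Thm.~1.1]{mpt}}]\label{AS}
Let $Y\subset\Sg_g$ be a connected complex submanifold and $\check Z$ its Zariski closure in $\mathsf L$. Let $\Omega\supset Y$ be the smallest subdomain whose image in $\A_g$ is weakly special. Let $\Gamma\backslash\Omega$ be a smooth arithmetic quotient, finite over this image, and $\cV$ the Zariski closure of the image of $Y$ in $\Gamma\backslash\Omega$. Then
$$\dim\check Z+\dim\cV\geq\dim Y+\dim\Omega.$$
\end{theorem}

Let $M\subset\Sg_g$ be a complex submanifold which is open in the preimage of an algebraic subvariety of $\A_g$. By the Torelli theorem and \cite{os}, small orbifold charts of $\M_g^0$ and of $\mathsf{HE}_g$ are of this kind.

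\begin{theorem}\label{orth}
Let $Y\subset M$ be a connected complex submanifold, $N_y$ the orthogonal complement of $T_yY$ in $T_yM$, and $Z$ the smallest subdomain containing $Y$. Then $Y$ is totally geodesic in $M$ if and only if $N_y\perp T_yZ$ for all $y\in Y$.
\end{theorem}

\begin{proof}
The covariant derivative in $\Sg_g$ of one vector field on $Y$ along another is tangent to $Z$. If $N\perp TZ$, its projection to $TM$ is tangent to $Y$. This proves one implication.

Assume that $Y$ is totally geodesic in $M$. Then $N$ is a parallel, hence holomorphic, subbundle of $TM|_Y$. Fix $w\in Y$, set $z=z_w$, and take local holomorphic sections $X$ of $TY$ and $\nu$ of $N$. The function
$$\operatorname{tr}\Big(\big(1-z(y)\overline{z(y')}\big)^{-1}X(y)\big(1-\overline{z(y')}z(y)\big)^{-1}\overline{\nu(y')}\Big)$$
is holomorphic in $y$ and antiholomorphic in $y'$. By \eqref{metric} it vanishes for $y=y'$, so it vanishes identically. Taking $y'=w$, we see that $\operatorname{tr}(z\,\overline{\nu(w)})$ is constant on $Y$, hence zero. Thus
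\begin{equation}\label{linear}
z_w(Y)\subset N_w^\perp\qquad\text{for all }w\in Y.
\end{equation}

Let $\check Z,\Omega,\cV$ be as in Theorem \ref{AS}, and let $w\in Y$ map to a smooth point of $\cV$. Then $T_wY\subset T_w\cV\subset T_wM\cap T_w\Omega$. So the subspace $\Pi_w=N_w^\perp\cap T_w\Omega$ meets $T_w\cV$ exactly in $T_wY$, and
$$\dim\Pi_w\leq\dim\Omega-\dim\cV+\dim Y\leq\dim\check Z.$$
On the other hand $z_w(Y)\subset\Pi_w$ by \eqref{linear}. Hence $\check Z$ is the closure of $z_w^{-1}(\Pi_w)$. In particular $\check Z\cap\Sg_g$ is a connected closed submanifold, and the symmetry at $w$ preserves $\check Z$.

For transversal Lagrangians $\Lambda,\Lambda'$, consider the symplectic map equal to $i$ on $\Lambda$ and to $-i$ on $\Lambda'$. For $(\Lambda,\Lambda')=(E_w,\overline E_w)$ it induces the symmetry at $w$. The condition that it preserve $\check Z$ is Zariski closed in the variety of transversal pairs. It holds at $(E_w,\overline E_w)$ for $w$ in an open subset of $Y$. By the same polarisation argument as above, these pairs are Zariski dense in the product of $\check Z$ with its conjugate. Therefore $\check Z\cap\Sg_g$ is preserved by the symmetry at each of its points, so it is totally geodesic. Since subdomains are algebraic, it equals $Z$. Now \eqref{linear} gives $T_wZ\subset N_w^\perp$ for all $w\in Y$.
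\end{proof}

Suppose that $M$ is a chart of $\M_g^0$ and that $C$ is the curve at $y$. Then $E=H^0(K_C)$, and the inclusion $H^1(T_C)\subset S^2E^\vee$ is dual to the multiplication $\mu:S^2E\to H^0(2K_C)$. The kernel of $\mu$ is denoted by $I_2$. Set $\fp=T_yZ$ and write $S^2E=P\oplus P'$, where $P'$ is the annihilator of $\fp$ and $P$ is that of $\fp^\perp$. Dualising Theorem \ref{orth} gives the following.

\begin{corollary}\label{split}
If $Y$ is complex and intrinsically totally geodesic, then $T_yY=H^1(T_C)\cap\fp$ and
$$I_2=(I_2\cap P)\oplus(I_2\cap P'),\qquad H^0(2K_C)=\mu(P)\oplus\mu(P').$$
The annihilator of $T_yY$ is $\mu(P')$, and $\dim\mu(P)=\dim Y$.
\end{corollary}

The next lemma relates real submanifolds to complex ones.

\begin{lemma}\label{real}
Let $Y$ be a germ of a totally geodesic real submanifold of $M$. Set $c=\dim_\bC(TY\cap iTY)$ and $r=\dim_\bR Y-2c$. If $c=0$, then $\dim_\bR Y\leq\dim M$. If $c,r>0$, there is a symplectic decomposition $H=H'\oplus H''$, with Siegel spaces $\Sg'$ and $\Sg''$, such that:
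\begin{enumerate}
\item $Y=Y'\times Y''\subset\Sg'\times\Sg''$, where $Y'$ is complex of dimension $c$ and each $Y'\times\{s\}$ is totally geodesic in $M$;
\item the smallest complex germ $\hat Y$ containing $Y$ is a submanifold of $M$ of dimension $c+r$;
\item every symplectic map fixing $Y$ pointwise preserves $H'$ and $H''$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $c=0$ is clear. The distribution $TY\cap iTY$ is parallel, so $Y$ is a Riemannian product of a complex factor and a factor whose tangent spaces contain no complex line. Let $X$ and $\nu$ be tangent to these factors, viewed as elements of $\mathfrak{sp}(H)$ anticommuting with $J$. The planes $\langle X,\nu\rangle$ and $\langle JX,\nu\rangle$ have curvature zero in $M$. By the Gauss equation, the sum of these curvatures is a combination with negative coefficients of $\|[X,\nu]\|^2$, $\|[JX,\nu]\|^2$ and $\|II(X,\nu)\|^2$. Here $II$ is the second fundamental form of $M$. Hence $X\nu=\nu X=0$ and $II(X,\nu)=0$.

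Parametrise $Y$ by $J(x,s)$ in product coordinates. We have shown that the component of $\partial_x\partial_sJ$ anticommuting with $J$ is zero. Differentiating $J^2=-1$ shows that the other component is zero too. Thus $J=J_0+A(x)+B(s)$, with $A(0)=B(0)=0$ and $A(x)B(s)=B(s)A(x)=0$.

Let $H''=\bigcap_x\ker A(x)$. It is stable under $J_0$ because $J_0A+AJ_0+A^2=0$. So $H=H'\oplus H''$, where $H'=(H'')^\perp=\sum_x\operatorname{im}A(x)$. The maps $A(x)$ act only on $H'$ and the maps $B(s)$ only on $H''$. This gives (1) and (3). Finally $Y''$ is real analytic, and $\hat Y$ is the product of $Y'$ with the complexification of $Y''$.
\end{proof}

\section{Summands}

For subspaces $U,V\subset E=H^0(K_C)$, let $UV\subset H^0(2K_C)$ be the span of the products. If $U$ and $V$ are nonzero, Hopf's lemma (\cite[Ch.~III]{acgh}) gives
\begin{equation}\label{hopf}
\dim UV\geq\dim U+\dim V-1.
\end{equation}

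\begin{lemma}\label{cast}
If $C$ has no involutions and $a=\dim U>(2g+1)/3$, then $\dim U^2\geq3a-3$.
\end{lemma}

\begin{proof}
The map defined by $U$ has degree less than $3$ onto its image, since $3(a-1)>2g-2$. So it is birational. By Clifford's theorem the image has degree at least $2a-2$. A general hyperplane section is in linearly general position, so it imposes at least $2a-3$ conditions on quadrics (\cite[Ch.~III]{acgh}). Hence $\dim U^2\geq a+(2a-3)$.
\end{proof}

Let $Z$ be a subdomain, $J\in Z$ and $\fp=T_JZ$. The real tangent space of $Z$ generates a semisimple subalgebra $\fg\subset\mathfrak{sp}(H)$ without compact factors. The algebra $\fg'=\fg+\bR J$ is reductive and contains the complex structures of all points of $Z$.

A \emph{summand} is the $(1,0)$ part $U\subset E$ of a $\fg'$-submodule $H_U\subset H$. Its orthogonal complement $V$ is again a summand, and $\fp\subset S^2U^\vee\oplus S^2V^\vee$. We write $\fp_U$ for the projection of $\fp$ to $S^2U^\vee$, and we call $U$ \emph{full} if $\fp_U=S^2U^\vee$. We say that $U$ is irreducible if $H_U$ is. It is then of real, complex or quaternionic type, according to the algebra $\operatorname{End}_{\fg'}(H_U)$.

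\begin{theorem}[Satake \cite{sat}; see also {\cite[1.3]{del}}]\label{satake}
On a nontrivial irreducible $\fg$-submodule of $H_\bC$ exactly one simple factor of $\fg$ acts nontrivially. The possibilities are: $\mathfrak{sp}(2n,\bR)$, $\mathfrak{su}(p,q)$ or $\mathfrak{so}^*(2n)$ in the standard representation or its dual; $\mathfrak{su}(n,1)$ in an exterior power of the standard representation; $\mathfrak{so}(n,2)$ in a spin or half-spin representation.
\end{theorem}

\begin{lemma}\label{types}
Let $U$ be an irreducible summand of dimension $a$, with complement $V$.
\begin{enumerate}
\item If $U$ is of real type and not full, then $a\geq10$ and $\dim\fp_U\leq5a/8$.
\item If $U$ is not of real type, then $H_U\otimes\bC$ is the sum of two conjugate submodules. Their $(1,0)$ parts give an orthogonal decomposition $U=F_1\oplus F_2$, and $\fp$ annihilates $S^2F_1$ and $S^2F_2$. In the quaternionic case the two submodules are isomorphic. In the complex case either $\fp_U=F_1^\vee\odot F_2^\vee$ or $\dim\fp_U\leq a$.
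\item If $U$ is full and $a\geq g/2$, then $\fp=S^2U^\vee\oplus\fp_V$ or $H_V\cong H_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The representation $H_U\otimes\bC$ is irreducible and symplectic. Apart from the standard representation of $\mathfrak{sp}(2a,\bR)$, Theorem \ref{satake} leaves two series, both with $\dim\fp_U=n$. The first is $\mathfrak{su}(n,1)$ with $n\equiv1\bmod4$, $n\geq5$ and $2a=\binom{n+1}{(n+1)/2}$. The second is $\mathfrak{so}(n,2)$ with $n\equiv1,2,3\bmod8$, $n\geq9$ and $2a=2^{[(n+1)/2]}$.

(2) Choose an endomorphism $I$ of $H_U$ with $I^2=-1$. Adjunction is a positive involution of the endomorphism algebra, so $I$ is skew. Its eigenspaces are therefore isotropic, which gives the first assertions. In the complex case, a nontrivial eigenspace is not self-dual as a $\fg$-module. Otherwise $J$ would have trace zero on it, the centre of $\fg'$ would act trivially, and the two eigenspaces would be isomorphic. This excludes $\mathfrak{sp}$ and $\mathfrak{so}^*$. The standard representation of $\mathfrak{su}(p,q)$ gives $\fp_U=F_1^\vee\odot F_2^\vee$. In the other cases $\dim\fp_U=n\leq a$.

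(3) The algebra $\mathfrak{sp}(H_U)$ is a simple factor of $\fg$. Its only nontrivial representation of dimension at most $2a$ is the standard one. If $H_V$ is this representation, the rest of $\fg'$ acts trivially by Schur's lemma.
\end{proof}

We always number the $F_i$ so that $\dim F_1\geq\dim F_2$. If $a>1$, then $F_2\neq0$.

\begin{corollary}\label{proper}
Suppose that $J$ is the period point of a smooth curve $C$, and let $U$ be a summand which is not full. Then the annihilator of $\fp_U$ in $S^2U$ has image of dimension at least $\dim U-1$ in $H^0(2K_C)$.
\end{corollary}

\begin{proof}
If $U=U_1\oplus U_2$, apply \eqref{hopf} to $U_1U_2$. If $U$ is irreducible and not of real type, apply it to $F_1^2$. Otherwise the image has dimension at least $\dim U^2-\dim\fp_U\geq\dim U-1$.
\end{proof}

Taking $U=E$, we see that
\begin{equation}\label{basic}
\dim\big(H^1(T_C)\cap\fp\big)\leq2g-2
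\end{equation}
if $C$ is not hyperelliptic and $Z\neq\Sg_g$.

\section{Divisors and periods}

In this section $g\geq7$ and $Y$ is any connected complex submanifold of a chart of $\M_g^0$. We write $C$ for the curve at $y\in Y$ and $T=T_yY\subset H^0(2K_C)^\vee$.

\subsection{Forms with constant periods}

A \emph{block} is a family of subspaces $X=H_X\cap E$, where $H_X\subset H_\bC$ is a fixed subspace stable under the complex structures of all points of $Y$. A \emph{morphism} is a linear map $\lambda:H_X\to H_\bC$ commuting with these complex structures. If $Y$ lies in a subdomain, its summands and the spaces $F_i$ are blocks.

For $\omega\in E$, let $T\omega$ and $T_\omega$ be the image and the kernel of the cup product $T\to E^\vee$ with $\omega$. Thus
\begin{equation}\label{rank}
\dim Y=\dim T\omega+\dim T_\omega.
\end{equation}
Let $S$ be the set of zeros of $\omega\neq0$. For $f\in\bC^S$ define $\xi_f\in H^1(T_C)$ by
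$$\xi_f(q)=\sum_{p\in S}f(p)\operatorname{Res}_p(q/\omega),\qquad q\in H^0(2K_C).$$
It annihilates $\omega E$, and it is zero exactly when $f$ is constant.

We say that $\xi\in H^1(T_C)$ is \emph{supported} on a divisor $D$ if it annihilates $H^0(2K_C-D)$. The base divisor of $W\subset E$ is denoted by $\Bs(W)$. We call $W$ \emph{induced} if $W\subset\varphi^*H^0(K_{C'})$ for a covering $\varphi:C\to C'$ of degree at least $2$.

The second part of the next lemma is a form of the Castelnuovo--de Franchis theorem; compare \cite{ac} and \cite{gst}.

\begin{lemma}\label{periods}
Let $X$ be a block. The following hold for $(y,\omega)$ in a dense open subset of the total space of $X$.
\begin{enumerate}
\item Every element of $T_\omega$ is of the form $\xi_f$.
\item Let $W=X$, or $W=\langle\omega,\lambda\omega\rangle$ for a fixed morphism $\lambda$. If $\dim W\geq2$ and $W$ is not induced, then no nonzero element of $T$ is supported on $\Bs(W)$.
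\end{enumerate}
\end{lemma}

\begin{proof}
Consider the map $(y,\omega)\mapsto\omega\in H_X$. The kernel of its differential projects isomorphically onto $T_\omega$. We restrict to a dense open set where this map has constant rank and the multiplicities of the zeros of $\omega$ are locally constant. We also require that the divisors $\Bs(W)$ form a relative divisor, and that the elements of $T$ supported on them form a vector bundle.

Let $\mathcal C\to\Delta$ be a family over a disc with coordinate $s$, and let $w\in H_\bC$ be of type $(1,0)$ on every fibre. Integrating $w$ from a section gives a multivalued holomorphic function with constant periods. Its differential $\tilde w$ is a closed holomorphic form on $\mathcal C$ extending $w$.

(1) An element of $T_\omega$ is tangent to a disc along which $\omega$ is constant. Near a zero $p$ of order $n$ there are coordinates $(\zeta,s)$ with $\tilde\omega=d(\zeta^{n+1}+c_p(s))$. The lift of $\partial/\partial s$ annihilated by $\tilde\omega$ is holomorphic away from the zeros. Near $p$ it equals $\partial/\partial s-c_p'(s)/\omega$. So the Kodaira--Spencer class is a multiple of $\xi_f$, with $f(p)=c_p'(0)$.

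(2) Classes supported on $\Bs(W)$ annihilate $WE$. If the bundle of such classes is nonzero, integrating a section of it gives a disc through $y$ along which $W$ is constant. All its Kodaira--Spencer classes are nonzero and vanish in $H^1(T_C(\Bs W))$. Since $H^0(T_C(\Bs W))=0$, the field $\partial/\partial s$ has a unique meromorphic lift $v$ with poles bounded by $\Bs(W)$.

Let $w_1,\dots,w_n$ be a basis of $W$. Each $\tilde w_i(v)$ is holomorphic, hence a function of $s$. Subtracting multiples of $ds$, we may assume that $\tilde w_i(v)=0$. The $\tilde w_i$ are then proportional. Set $x=\tilde w_1/\tilde w_2$. Since the forms are closed, $\tilde w_i=u_i\,dx$, and $x$ and the $u_i$ are constant along $v$. So $(x,u_1,\dots,u_n)$ maps all fibres onto one algebraic curve, and the $w_i$ are pulled back from its normalisation $C'$. If the degree were $1$, all fibres would be isomorphic to $C'$. Hence $W$ is induced.
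\end{proof}

\begin{corollary}\label{pencil}
Let $X$ be a block which is not induced at the general point of $Y$. Suppose that some morphism $\lambda$ does not act on $X$ as a scalar. If $\dim T\omega\leq q$ for all $(y,\omega)$, then $\dim Y\leq g-2+q$.
\end{corollary}

\begin{proof}
The curve $C$ has finitely many coverings onto curves of genus at least $2$. So for general $\omega$ the space $W=\langle\omega,\lambda\omega\rangle$ has dimension $2$ and is not induced. Set $D=\Bs(W)$. The elements of $T_\omega$ annihilate $WE$, so by Lemma \ref{periods} the space $T_\omega$ injects into the dual of $H^0(2K_C-D)/WE$. The base point free pencil trick gives $\dim WE=2g-h^0(D)$. Hence
$$\dim T_\omega\leq g-3-\deg D+h^0(D)\leq g-2.\qedhere$$
\end{proof}

\subsection{The zeros of a form}

The following is the linear Kneser theorem of \cite{hlx} and \cite{mz}, adapted to modules.

\begin{lemma}\label{kneser}
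Let $S$ be a finite set, $G\subset\bC^S$ a subspace containing $1$, and $A$ a subspace of a finite dimensional $\bC^S$-module. There is a partition $S=\bigsqcup S_j$ such that, if $G_j$ and $A_j$ denote the projections to the part $S_j$, then
$$GA=\bigoplus_jG_jA_j,\qquad\dim G_jA_j\geq\dim G_j+\dim A_j-1.$$
\end{lemma}

\begin{proof}
The stabiliser of $GA$ is a subalgebra of $\bC^S$, so it is spanned by the idempotents of a partition. Working on one part, we may assume that it is $\bC$.

Fix an invertible $f\in G$. Consider the pairs of subspaces $(G',A')$ with
$$1\in G',\quad fA\subset A',\quad G'A'\subset GA,\quad\dim G'+\dim A'=\dim G+\dim A.$$
One of them is $(f^{-1}G,fA)$. Choose one with $\dim G'$ minimal. For $\alpha\in A'$, the pair $(\{u\in G':u\alpha\in A'\},\,A'+G'\alpha)$ has the same properties. By minimality $G'A'\subset A'$, so $A'$ is a module over the algebra $R_f$ generated by $G'$.

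Since $\bC^S$ has finitely many subalgebras, there is one, say $R$, such that the elements $f$ with $R_f=R$ span $G$. The sum of the corresponding spaces $A'$ is $GA$. So $R$ stabilises $GA$, and $R=\bC$. For these $f$ we have $\dim G'=1$, which gives the inequality.
\end{proof}

We need some facts on trigonal curves (see \cite{acgh}, \cite{ms}). Let $L$ be the $g^1_3$. The direct image of $K_C$ on $\bP^1$ is $\cO(-2)\oplus\mathcal E$, where $\mathcal E=\cO(e_1)\oplus\cO(e_2)$ and $e_2\geq e_1\geq(g-4)/3$. Thus $E=H^0(\mathcal E)$, and the quadrics of $I_2$ cut out the scroll $\bP(\mathcal E)$. Moreover, on a non-hyperelliptic curve of genus $g\geq7$, a line bundle with $h^0,h^1\geq2$ has Clifford index at least $2$, unless the curve is trigonal and the bundle is $L$ or $K_C-L$.

Now let $E=U\oplus V$, and assume that $T$ annihilates $UV$. Let $\sum_{p\in S}n_pp$ be the divisor of a form $\omega$. Let $S_U$ be the set of $p\in S$ with $U\subset H^0(K_C-n_pp)$, and define $S_V$ likewise. Set
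$$S_0=S\setminus(S_U\cup S_V),\qquad D_0=\sum_{p\in S_0}n_pp,\qquad G=\{f\in\bC^S:\xi_f\in T\}.$$
If $C$ is trigonal, let $t$ be the number of divisors of $|L|$ contained in $D_0$ on which both $U$ and $V$ have one-dimensional restriction. Otherwise let $t=0$.

\begin{proposition}\label{zeros}
If no nonzero element of $G$ vanishes on $S_0$, then
$$\dim G\leq\max\Big\{g,\ \frac{\deg D_0+t}{2}\Big\}.$$
\end{proposition}

\begin{proof}
We regard $G$ as a subspace of $\bC^{S_0}$. The $\bC^{S_0}$-module $H^0(K_C|_{D_0})$ carries the nondegenerate pairing $\sum_{p\in S_0}\operatorname{Res}_p(\alpha\beta/\omega)$. Let $A$ and $B$ be the images of $U$ and $V$ in it. For $\alpha\in U$ and $\beta\in V$, the form $\alpha\beta/\omega$ has no poles outside $S_0$. Hence $GA\perp B$.

Apply Lemma \ref{kneser} to $G$ and $A$. We get $D_0=\sum_{j\geq1}D_j$, with $G_jA_j\perp B_j$ in $H^0(K_C|_{D_j})$. Setting $d_j=\deg D_j$, we find
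$$\dim G_j\leq d_j+1-\dim A_j-\dim B_j.$$
The spaces $A_j$ and $B_j$ are nonzero. Together they span the image of $E$, which has dimension $d_j+1-h^0(D_j)$. Therefore
$$1\leq\dim G_j\leq\min\{d_j-1,\ h^0(D_j)\}.$$

Suppose that $\dim G_j>d_j/2$. Then $d_j\geq3$ and $D_j$ has Clifford index at most $1$. So its class is $K_C$, $K_C-p$, $K_C-L$ or $L$. In the first three cases $h^0(D_j)$ is $g$, $g-1$, $g-2$ respectively. The other parts then have total degree at most $0$, $1$, $3$, so they contribute at most $0$, $0$, $2$. Thus $\dim G\leq g$. In the last case $\dim G_j=2$ and $\dim A_j=\dim B_j=1$. So, if the first three cases do not occur, $\dim G\leq\sum\dim G_j\leq(\deg D_0+t)/2$.
\end{proof}

\subsection{Estimate}

Assume now that $Y$ is contained in a subdomain $Z\neq\Sg_g$, so that $T\subset\fp$. Set $b_0=(g+5)/6$.

\begin{proposition}\label{estimate}
Let $U$ and $V$ be complementary summands of dimensions $a,b\geq1$. Assume that $U$ is not induced at the general point of $Y$.
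\begin{enumerate}
\item If $2\leq a\leq g/2$, then $\dim Y\leq g-1+\min\{a,\dim\fp_U\}$.
\item If $b<b_0$ and $U$ is irreducible and not of real type, then $\dim Y\leq\frac32(g-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $y$ general, and take $\omega$ general in $X$, where $X=U$ in (1) and $X=F_1$ in (2). By Lemma \ref{periods} we have $\dim G=\dim T_\omega+1$. The moving part of the divisor of $\omega$ is nonempty and reduced, and it avoids any given finite set. In particular it is contained in $D_0$.

We check the hypothesis of Proposition \ref{zeros}. Let $f\in G$ vanish on $S_0$, and write $f=f_U+f_V$, with supports in $S_U$ and $S_V$. The points of $S_V$ are not in the moving part, so $\xi_{f_V}$ annihilates $(X+V)E$. In case (1) this gives $\xi_{f_V}=0$. In case (2), both $\xi_f$ and $\xi_{f_U}$ annihilate $F_2^2$. Hence so does $\xi_{f_V}$, and again $\xi_{f_V}=0$. Thus $\xi_f$ is supported on $\Bs(U)$, so it vanishes by Lemma \ref{periods}. Then $f$ is constant, hence zero.

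(1) Since $T\omega\subset U^\vee$, by \eqref{rank} it suffices to show that $\dim G\leq g$. This is clear if $t=0$. We can arrange $t=0$ unless $C$ is trigonal and both $U$ and $V$ generate subsheaves of rank one of $\mathcal E$. In that case, since $U\oplus V=H^0(\mathcal E)$, the space $U$ consists of all sections of a line subbundle. So $D_0$ is a sum of $a-1$ divisors of $|L|$, and $(\deg D_0+t)/2\leq2a-2<g$.

(2) We claim that $t\leq b$. Otherwise $b+1$ divisors of $|L|$ would impose at most $b+1$ conditions on $U$, hence at most $2b+1$ on $E$. But $b<b_0\leq e_1+1$, so they impose $2b+2$ conditions. Thus $\dim T_\omega\leq\max\{g-1,\,g-2+b/2\}$. Moreover $T\omega\subset F_2^\vee$ has dimension at most $(g-b)/2$. Since $b\geq1$, the result follows from \eqref{rank}.
\end{proof}

\begin{theorem}\label{large}
Let $g\geq7$, and let $Y$ be contained in a subdomain $Z\neq\Sg_g$. Assume that $\dim Y>\frac32(g-1)$ and that the general curve of $Y$ has no involutions. Then one of the following holds:
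\begin{enumerate}
\item[(i)] $\fp=S^2U^\vee\oplus\fp_V$, with $\frac56(g-1)<\dim U<g$;
\item[(ii)] $\fp=S^2U^\vee\oplus S^2V^\vee$, with $\dim U=\dim V=g/2$;
\item[(iii)] $E$ is irreducible and $\fp=F_1^\vee\odot F_2^\vee$.
\end{enumerate}
Here $U$ and $V$ are complementary summands.
\end{theorem}

\begin{proof}
The curves admitting a covering of degree $n\geq3$ onto a curve of genus $\gamma\geq2$ depend on at most
$$3\gamma-3+\big(2g-2-n(2\gamma-2)\big)\leq2g+1-3\gamma$$
parameters. For $\gamma\geq b_0$ this is at most $\frac32(g-1)$. So on the general curve of $Y$ no subspace of dimension at least $b_0$ is induced. Note that $b_0\geq2$.

By Proposition \ref{estimate}(1) no summand has dimension in $[b_0,(g-1)/2]$. Taking complements, every summand has dimension less than $b_0$, equal to $g/2$, or greater than $g-b_0=\frac56(g-1)$. Decompose $E$ into irreducible summands. They cannot all have dimension less than $b_0$. Indeed a partial sum would then have dimension in $[b_0,2b_0)$, and since $2b_0\leq g-b_0$ that dimension would be $g/2$; this gives a reducible summand of dimension $g/2$, which is excluded in the first case below. So it suffices to treat two cases.

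\emph{There are complementary summands $U$, $V$ of dimension $g/2$.} If $U$ is reducible, or not of real type, or if $H_U\cong H_V$, then some morphism is not a scalar on $U$. Corollary \ref{pencil} then gives $\dim Y\leq\frac32g-2$, a contradiction. So $U$ is irreducible of real type and $H_U\not\cong H_V$. If $U$ is not full, then $\dim\fp_U\leq g/2-1$ by Lemma \ref{types}(1), and Proposition \ref{estimate}(1) gives the same contradiction. The same applies to $V$. By Lemma \ref{types}(3) we are in case (ii).

\emph{There is an irreducible summand $U$ whose complement $V$ has dimension $b<b_0$.} If $U$ is full, we are in case (i) by Lemma \ref{types}(3).

Suppose that $U$ is of real type and not full, so that $g\geq10$. The kernel of $T\to\fp_U$ annihilates $U^2$. Since $\frac56(g-1)\geq(2g+1)/3$, Lemma \ref{cast} shows that this kernel has dimension at most $3b$. This gives the contradiction
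$$\dim Y\leq\frac58(g-b)+3b<\frac{49g+95}{48}<\frac32(g-1).$$

Suppose that $U$ is not of real type. Then $U=E$ by Proposition \ref{estimate}(2). In the quaternionic case Corollary \ref{pencil} applies to $F_1$ with $q=g/2$, and gives a contradiction. In the complex case, since $\dim\fp>g$, Lemma \ref{types}(2) gives (iii).
\end{proof}

\section{Application}

\begin{proof}[Proof of Theorem \ref{A}]
If $Y$ is complex, let $Z$ be the smallest subdomain containing it. By Corollary \ref{split} we have $Z\neq\Sg_g$, so $\dim Y\leq2g-2$ by \eqref{basic}. Otherwise use Lemma \ref{real}. If $c=0$, then $\dim_\bR Y\leq3g-3$. If $c,r>0$, then \eqref{basic}, applied to $\hat Y\subset\Sg'\times\Sg''$, gives $c+r\leq2g-2$. So $\dim_\bR Y=2c+r<4g-4$. Finally, bielliptic curves of genus $g\geq4$ are not hyperelliptic, and they depend on $2g-2$ parameters.
\end{proof}

For Theorem \ref{B} we first exclude the three cases of Theorem \ref{large}.

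\begin{lemma}\label{factor}
Let $g\geq7$, let $Y$ be complex and intrinsically totally geodesic, and let $Z$ be the smallest subdomain containing it. If some curve of $Y$ has no involutions, then $\fp$ is not as in Theorem \ref{large}{\rm(i)}.
\end{lemma}

\begin{proof}
In case (i) we have $U^2\subset\mu(P)$ and $UV\subset\mu(P')$. Set $a=\dim U$, so that $a>(2g+1)/3$. Corollary \ref{split}, Lemma \ref{cast} and \eqref{hopf} give $(3a-3)+(g-1)\leq3g-3$. This is a contradiction.
\end{proof}

\begin{proposition}\label{involution}
Let $g\geq7$ and let $Y$ be a complex intrinsically totally geodesic germ with $\frac32(g-1)<\dim Y<3g-3$. Then $Y\subset\Fix(\sigma)$ for some involution $\sigma$.
\end{proposition}

\begin{proof}
Locally, the curves with an involution form a finite union of loci $\Fix(\sigma)$. So we may suppose that the general curve $C$ of $Y$ has no involutions, and seek a contradiction. By Lemma \ref{factor}, the smallest subdomain containing $Y$ is as in (ii) or (iii) of Theorem \ref{large}.

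Let $\tau$ be the involution of $E$ with eigenspaces $U,V$ in case (ii), and $F_1,F_2$ in case (iii). Its eigenspaces in $S^2E$ are $P$ and $P'$, so $\tau$ preserves $I_2$ by Corollary \ref{split}. If $C$ is not trigonal, it is cut out by $I_2$ by Petri's theorem. Then $\tau$ restricts to an involution of $C$, a contradiction.

So the curves of $Y$ are trigonal, and $\tau$ acts on the scroll $\bP(\mathcal E)$. Let $\rho\in H^0(K_C+2L)$ define the ramification divisor of the $g^1_3$. The Kodaira--Spencer class of a family of coverings of $\bP^1$ is supported on the ramification divisor. Hence
$$\rho\cdot H^0(K_C-2L)\subset\mu(P').$$
By Riemann--Roch $h^0(K_C-3L)\geq g-6>0$. So $\mu(P')$ contains two sections whose ratio is the coordinate $x$ of $\bP^1$. Restriction identifies the quadratic forms on the scroll with $H^0(2K_C)$. The ratio of the two forms is $x$ on the whole scroll, because a general ruling meets $C$ in three points. Both forms lie in one eigenspace of $\tau$, so $\tau$ fixes $x$.

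It follows that $\tau$ splits $\mathcal E$ into two line bundles, whose spaces of sections are its eigenspaces. In case (iii) we get $\dim Y=\dim F_1F_2=g-1$, a contradiction. In case (ii), $\Bs(U)$ has degree $2g-2-3(g/2-1)>0$. The Schiffer variation at a point of $\Bs(U)$ lies in $S^2V^\vee\subset\fp$, hence in $T_yY$. But $U$ is not induced, as we saw in the proof of Theorem \ref{large}. This contradicts Lemma \ref{periods}.
\end{proof}

Let $\sigma$ be an involution of $C$ with quotient $C'$ of genus $\gamma$, and write $E=E_+\oplus E_-$ for its eigenspaces. Then $E_-=H^0(K_{C'}+\eta)$ with $\deg\eta=g+1-2\gamma$. The cotangent space of $\Fix(\sigma)$ is $H^0(2K_C)^+=H^0(2K_{C'}+2\eta)$. Line bundles of degree at least $2\gamma+1$ on $C'$ are normally generated, so
\begin{equation}\label{normal}
E_-^2=H^0(2K_C)^+\qquad\text{if }\gamma\leq g/2-1.
\end{equation}
A complex submanifold of $\Fix(\sigma)$ of dimension greater than $\frac32(g-1)$ has codimension
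\begin{equation}\label{codim}
\epsilon\leq g/2-\gamma
\end{equation}
in it. In particular $\gamma\leq g/2$ if such a submanifold exists.

\begin{proof}[Proof of Theorem \ref{B}]
We have already noted that $\Fix(\sigma)$ is intrinsically totally geodesic. We prove the converse.

\emph{Suppose that $Y$ is complex.} By Proposition \ref{involution} we have $Y\subset\Fix(\sigma)$, and $1\leq\gamma\leq g/2$. Assume that $\epsilon>0$, so that $\gamma\leq g/2-1$. The smallest subdomain containing $Y$ is fixed by $\sigma$, so $E_-$ is a summand. If it were not full, Corollary \ref{proper} would give $\epsilon\geq g-\gamma-1$, against \eqref{codim}. So $S^2E_-^\vee\subset\fp$ by Lemma \ref{types}(3). Corollary \ref{split} and \eqref{normal} now give $\dim Y\geq\dim E_-^2=\dim\Fix(\sigma)$, a contradiction. Hence $Y=\Fix(\sigma)$.

\emph{Suppose that $Y$ is not complex.} We show that this is impossible. In the notation of Lemma \ref{real} we have $c,r>0$ and $2c+r>3g-3$, while $c+r\leq2g-2$ by \eqref{basic}. Therefore
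$$c\geq g,\qquad\dim\hat Y>\tfrac32(g-1).$$
Write $E=E'\oplus E''$ according to $H=H'\oplus H''$.

Assume first that the general curve of $Y$ has no involutions. Choose a leaf $Y'\times\{s\}$ whose general curve has none. Let $Z'\subset\Sg'$ be the smallest subdomain containing $Y'$, and apply Theorem \ref{large} to $\hat Y\subset Z'\times\Sg''$. Case (iii) cannot occur. Since $E''$ is an irreducible summand, either $\dim E''\geq g/2$, or we are in case (i) with $U\subset E'$. The latter contradicts Lemma \ref{factor} for the leaf.

So $\dim E''\geq g/2$. Then $E''$ is not induced on the general curve of the leaf, because a covering of degree at least $3$ has target of genus at most $(g+2)/3$. Along the leaf $E''$ is constant, so it is a block on which every linear endomorphism is a morphism. Corollary \ref{pencil} with $q=0$ gives $c\leq g-2$, a contradiction.

Assume now that $Y\subset\Fix(\sigma)$. Then $\hat Y\subset\Fix(\sigma)$, with codimension $\epsilon$ as in \eqref{codim}, and $\sigma$ preserves $E'$ and $E''$. The tangent space of $\hat Y$ annihilates $E'E''$. If $E_-$ met both $E'$ and $E''$ nontrivially, \eqref{hopf} would give $\epsilon\geq g-\gamma-1$. So $E_-$ is contained in one of them. There are three possibilities.
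\begin{itemize}
\item If $E_-\subset E''$, then $TY'$ annihilates $E_-^2$. So $c\leq(2g-1-\gamma)-(2g-2\gamma-1)=\gamma<g$.
\item If $E_-\subset E'$ and $\gamma\leq g/2-1$, then $TY''$ annihilates $E_-^2=H^0(2K_C)^+$. So $r=0$.
\item If $E_-\subset E'$ and $\gamma\geq(g-1)/2$, then $\epsilon=0$. Hence $(E'\cap E_+)E''=0$, that is $E''=E_+$. Then $TY'$ annihilates $E_+^2$, and $c\leq2g-3\gamma<g$.
\end{itemize}
Each of them is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Suppose that $Y$ is generically contained in the hyperelliptic locus. By \eqref{hyp} below, $Y$ is not open in it, so Theorem \ref{D} gives $\dim_\bR Y\leq2g$.

Otherwise we may assume that $Y\subset\M_g^0$. It is intrinsically totally geodesic, and it has positive codimension by \eqref{basic}. If $\dim_\bR Y>3g-3$, then by Theorem \ref{B} some $\Fix(\sigma)$ with $1\leq\gamma\leq g/2$ is open in a subdomain. So $\fp=H^1(T_C)^+$, and $E_-$ is full by Corollary \ref{proper}. Apply Lemma \ref{types}(3). If the two modules are isomorphic, then $g=2\gamma$ and $\gamma(\gamma+1)/2=3\gamma-1$, which has no integer solutions. Otherwise $S^2E_-^\vee$ is a subspace of $H^1(T_C)^+$ annihilating $E_+^2$. Setting $n=g-\gamma$, we get $n(n+1)/2\leq2g-3\gamma=3n-g$. This says that $n^2-5n+2g\leq0$, which is impossible for $g\geq4$.
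\end{proof}

\section{The hyperelliptic locus}

Let $M$ be a chart of $\mathsf{HE}_g$, with $g\geq3$. Its cotangent space at $C$ is the image of $S^2E$ in $H^0(2K_C)$, which has dimension $2g-1$. Corollary \ref{proper} holds for every smooth curve. So for any subdomain $Z\neq\Sg_g$ through a point $y\in M$ we have
\begin{equation}\label{hyp}
\dim(T_yM\cap T_yZ)\leq(2g-1)-(g-1)=g.
\end{equation}

\begin{proof}[Proof of Theorem \ref{D}]
If $Y$ is complex, Theorem \ref{orth} shows that it lies in a subdomain $Z\neq\Sg_g$. So $\dim Y\leq g$ by \eqref{hyp}. Otherwise use Lemma \ref{real}. If $c=0$, then $\dim_\bR Y\leq2g-1$. If $c,r>0$, then \eqref{hyp} applied to $\hat Y$ gives $c+r\leq g$, so $\dim_\bR Y\leq2g-1$.

Finally, consider the curves $y^2=f(x^2)$, where $f$ has degree $g+1$ and distinct nonzero roots. They form the fixed locus in $M$ of the involution $x\mapsto-x$. This locus is totally geodesic in $M$ and has complex dimension $g$.
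\end{proof}

\end{document}
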